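\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Ec}{\mathscr{E}}
\newcommand{\Mc}{\mathscr{M}}
\newcommand{\Oc}{\mathscr{O}}
\newcommand{\Pc}{\mathscr{P}}
\newcommand{\Tc}{\mathscr{T}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\DSH}{{\rm DSH}}

\title{Exceptional sets and equidistribution speed\\ for rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under an endomorphism of $\P^k$, the preimages of a very general subvariety are equidistributed. We show that this principle fails for rational maps. For $p\geq 2$ and $k\geq p+4$, we construct a rational self-map of $\P^k$ for which the Russakovskii--Shiffman exceptional set in codimension $p$, although pluripolar, contains a dense $G_\delta$ subset of the Grassmannian. For preimages of points, we bound the speed of equidistribution for every meromorphic map with dominant topological degree on a compact K\"ahler manifold. The speed is exponential under a Diophantine condition on the backward orbit, and can be arbitrarily slow without it.
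\end{abstract}

\section{Introduction}

Let $(X,\omega)$ be a connected compact K\"ahler manifold of dimension $k$. On a projective space, $\omega$ is always the Fubini--Study form of mass 1. For a dominant meromorphic map $f:X\dashrightarrow X$, put
$$\deg_p(f):=\int_X f^*(\omega^p)\wedge\omega^{k-p}\qquad\mbox{and}\qquad d_p:=\lim_{n\to\infty}\deg_p(f^n)^{1/n}.$$
The $d_p$ are the dynamical degrees of $f$, and $d_k$ is its topological degree.

Suppose first that $X=\P^k$, and let $\G$ be the Grassmannian of linear subspaces of codimension $p$. The currents $(f^n)^*[V]$ are all defined when $V\in\G$ is \emph{very general}, i.e. lies outside a countable union of proper algebraic subsets. Call such a $V$ \emph{exceptional} if
$$\deg_p(f^n)^{-1}\big((f^n)^*[V]-(f^n)^*(\omega^p)\big)$$
does not tend to 0. Russakovskii and Shiffman \cite{RS} proved that the exceptional subspaces form a pluripolar set as soon as $d_p>d_{p-1}$. For endomorphisms in every codimension, and for rational maps when $p=k$, this set is known to lie in a countable union of proper algebraic sets. Our first theorem shows that no such statement holds in general. A set is \emph{residual} if it contains a dense $G_\delta$.

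\begin{theorem}\label{th1}
Let $p\geq2$ and $k\geq p+4$. There is a dominant rational map $F:\P^k\dashrightarrow\P^k$ with $d_p=3d_{p-1}$ whose exceptional set is residual in $\G$. More precisely, there is a smooth positive test form $\varphi$ such that
$$\lim_{n\to\infty}\frac{\langle (F^n)^*(\omega^p),\varphi\rangle}{\deg_p(F^n)}=0\qquad\mbox{and}\qquad\limsup_{n\to\infty}\frac{\langle (F^n)^*[V],\varphi\rangle}{\deg_p(F^n)}>0$$
for all $V$ in a residual subset of $\G$.
\end{theorem}

So almost every $V$ is equidistributed, while a Baire generic $V$ is not. Since $(F^n)^*(\omega^p)$ is the average of the currents $(F^n)^*[V]$, the normalized preimages of very general subspaces have no common limit. The extension of the Dinh--Sibony conjecture \cite[Conj.~1.4]{DS08} to rational maps is therefore false, even in its weakest form. The construction does not cover the cases $1\leq k-p\leq3$.

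We turn to points. Let $X$ be arbitrary and assume that $d:=d_k>d_{k-1}$. The measures $d^{-n}(f^n)^*(\omega^k)$, normalized to have mass 1, converge to the equilibrium measure $\mu$, which gives no mass to proper analytic sets \cite{Guedj,DS06}. Images and preimages of sets are taken through the closure of the graph of $f$, and $f^{-j}(a)$ is the result of $j$ such steps. For $b$ in a dense Zariski open set, $\mu_{n,b}:=d^{-n}(f^n)^*(\delta_b)$ is a probability measure. For any $a\in X$, put
$$\Delta_n(a):=\sup|\langle\nu-\mu,\varphi\rangle|,$$
where $\|\varphi\|_{\Cc^2}\leq1$ and $\nu$ runs through the limit values of $\mu_{n,b}$ as $b\to a$. If the sets $f^{-j}(a)$ are finite, the only limit value is $\mu_{n,a}$.

\begin{theorem}\label{th2}
Let $f:X\dashrightarrow X$ be a dominant meromorphic map with $d_k>d_{k-1}$. There are a proper analytic set $\Ec$, possibly empty, and constants $A>0$, $\lambda>1$ such that for all $a\in X$ and $0\leq m\leq n$,
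$$\Delta_n(a)\leq A\big(\lambda^{-m}+\lambda^{m-n}\,l_m(a)\big),\quad\mbox{where}\quad l_m(a):=1+\max_{0\leq j\leq m}\log^+\frac1{\dist(f^{-j}(a),\Ec)}\cdot$$
Moreover, $\Delta_n(a)$ does not tend to $0$ when $a\in\Ec$.
\end{theorem}

The distance to the empty set is taken to be 1. When $f$ is holomorphic, $\Ec$ is totally invariant and $l_m\leq l_0+O(m)$. Taking $m=\lfloor n/2\rfloor$ and interpolating between $\Cc^0$ and $\Cc^2$, we recover \cite[Th.~1.3]{DS10}. We do not obtain the nearly optimal value of $\lambda$ given for endomorphisms in \cite[Th.~1.1]{DS10}.

\begin{corollary}\label{cor}
Let $f$ be as in Theorem \ref{th2}.
\begin{enumerate}
\item If $\Delta_n(a)\to0$ for every $a\in X$, then $\sup_X\Delta_n\to0$ exponentially fast.
\item Assume that $X$ is projective and that $X$, $f$ and $a$ are defined over $\overline\Q$. If all the sets $f^{-j}(a)$ are finite and disjoint from $\Ec$, then $\mu_{n,a}\to\mu$ exponentially fast.
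\end{enumerate}
\end{corollary}

Some Diophantine hypothesis is needed. Proposition \ref{slow} gives a map for which any prescribed rate of convergence fails on a residual set of points.

In dimension 1, the equidistribution of preimages goes back to Brolin, Lyubich and Freire--Lopes--Ma\~n\'e \cite{Brolin,Lyubich,FLM}. For endomorphisms of $\P^k$, the case of points was treated in \cite{FS,BD,DS03}, and its speed by Dinh and Sibony in \cite{DS10}. Hypersurfaces were treated in \cite{FS,FJ,DS08,Taflin}. After partial results in higher codimension \cite{DS09,Ahn}, a proof of the Dinh--Sibony conjecture has recently been given in \cite{New}.

For rational maps, Russakovskii and Shiffman asked whether the exceptional set of points is algebraic \cite[\S2]{RS}. Guedj \cite{Guedj} showed that it lies in a countable union of analytic sets. Dinh, Nguy\^en and Truong \cite{DNT} showed that it is analytic away from the orbits of the indeterminacy sets. These two results give no rate.

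The proof of Theorem \ref{th2} uses inverse branches on discs, as in \cite{Lyubich,BD,DS03,DNT}, and a \L ojasiewicz argument from \cite{DS10}. The H\"older estimates of \cite{DS10} are not available, since $f^{-1}$ is discontinuous. Instead, we restart the argument on each branch that meets the branch locus, which leads to a renewal inequality.

For Theorem \ref{th1}, we start from a plane map for which the orbit of a contracted curve comes extremely close to an indeterminacy point. This device is due to Favre and Buff \cite{Favre,Buff}. Our addition is a skew product which records each such passage. At a sparse sequence of times, much of the image of a line is then concentrated near a single plane, and these planes wander densely in a two-parameter family. A last factor $w\mapsto w^4$ turns this concentration into a failure of equidistribution. Sections 4--6 contain the construction and are independent of Sections 2--3.

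\section{D.s.h. functions and inverse branches}

Let $f$ be as in Theorem \ref{th2} and fix $\rho$ with $d_{k-1}/d<\rho<1$. A function is d.s.h. if it is a difference of quasi-p.s.h. functions. Its norm $\|\phi\|_\DSH$ is the sum of $\|\phi\|_{L^1}$ and of the least mass of positive closed currents $S^\pm$ with $dd^c\phi=S^+-S^-$. The function $|\phi|$ is then d.s.h., with norm $\lesssim\|\phi\|_\DSH$. Put $P:=d^{-1}f_*$. We use the following facts from \cite{DS06} and \cite[\S2]{DNT}: for every positive closed $(1,1)$-current $S$ and every d.s.h. function $\phi$,
\begin{equation}\label{known}
\|(f^n)_*S\|\lesssim(\rho d)^n\|S\|,\qquad\|P^n\phi-\langle\mu,\phi\rangle\|_\DSH\lesssim\rho^n\|\phi\|_\DSH,
\end{equation}
and $|\langle\mu,\phi\rangle|\lesssim\|\phi\|_\DSH$.

Fix a finite atlas, and consider a small coordinate ball of center $b$ and radius $r$. By Crofton's formula and Lelong's monotonicity, the mass of the slice of $S$ by a disc through $b$ in this ball is $\lesssim\|S\|$ on average over the discs. By Jensen's formula, the mean of $|\phi|$ on the boundary sphere is $\lesssim(1+|\log r|)\|\phi\|_\DSH$.

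For a function on a disc, $\Mc$ denotes its mean on the concentric circle of half the radius.

\begin{lemma}\label{disc}
If $g$ is a holomorphic map from a disc of center $b$ to $X$ and $\|\varphi\|_{\Cc^2}\leq1$, then $|\varphi(g(b))-\Mc(\varphi\circ g)|\lesssim\int g^*\omega$.
\end{lemma}
\proof
We may assume that the disc has radius 1. The estimate is trivial if the area $\int g^*\omega$ exceeds a fixed small constant. Otherwise $\|g'\|^2\lesssim\int g^*\omega$ on the disc of radius $1/2$, see \cite[Lemma 4.3.1]{MS}. Since $\pm dd^c\varphi\lesssim\omega$, Jensen's formula concludes.
\endproof

Choose a proper analytic set $Y_0$ such that every point outside $Y_0$ has $d$ preimages, at each of which $f$ is holomorphic and locally invertible. The sets $Y_{j+1}:=Y_0\cup f(Y_j)$ are proper analytic sets. A point is \emph{general} if it belongs to none of them. Preimages of general points are general. Fix $\varphi$ with $\|\varphi\|_{\Cc^2}\leq1$, and define on general points
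$$u_n:=P^n\varphi-\langle\mu,\varphi\rangle.$$
Then $u_n(a)=\langle\mu_{n,a}-\mu,\varphi\rangle$, $|u_n|\leq2$ and $u_n=P^ju_{n-j}$.

\begin{proposition}\label{renewal}
There is $C_0>0$ with the following property. Let $m_0\geq0$, let $b$ be general and put $r:=\min(1,\dist(b,Y_{m_0}))$. Then for $0\leq i\leq n$,
$$|u_n(b)|\leq C_0\Big[\sum_{m_0<j\leq i}\rho^j\max_{f^{-j}(b)}|u_{n-j}|+\rho^i+\rho^{n-i}(1+|\log r|)\Big].$$
\end{proposition}
\proof
Take a coordinate ball centered at $b$, of radius comparable to $r$ and disjoint from $Y_{m_0}$. Let $D$ be a linear disc through $b$ in this ball. The inclusion of $D$ is the branch of order 0. A branch $g:D\to X$ of order $j<n$ which avoids $Y_0$ lifts to $d$ branches of order $j+1$. A branch is \emph{terminal} if it meets $Y_0$ or has order $n$. Terminal branches of order less than $n$ have order greater than $m_0$.

At the general points of $D$, hence outside a countable subset, we have $u_n=\sum_g d^{-j}u_{n-j}\circ g$. The sum is over the terminal branches, and $j=j(g)$ is the order. Therefore
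\begin{equation}\label{split}
u_n(b)=\Mc u_n+\sum_g d^{-j}\big[u_{n-j}(g(b))-\Mc(u_{n-j}\circ g)\big].
\end{equation}
We estimate the right side on average over $D$.

Let $Y_0'$ be the part of codimension 1 of $Y_0$. Along a branch of order $j$, the map $f^j$ is locally invertible. So for almost every $D$, no branch meets the components of $Y_0$ of codimension $\geq2$. Distinct branches of the same order have disjoint images. Hence the number of terminal branches of order $j<n$ is at most the mass of the slice of $(f^j)_*[Y_0']$ by $D$. By (\ref{known}), its average is $\lesssim(\rho d)^j$. In the same way, the total area of the branches of order $n$ is bounded by the slice of $(f^n)_*\omega$, and its average is $\lesssim(\rho d)^n$.

By Lemma \ref{disc}, the branches of order $n$ contribute $O(\rho^n)$ to (\ref{split}). Those of order $i<j<n$ contribute $O(\rho^i)$, because $|u_{n-j}|\leq2$. For the remaining branches, the terms $u_{n-j}(g(b))$ give the sum in the statement. The corresponding means, together with $\Mc u_n$, are bounded by $\sum_{0\leq j\leq i}\Mc(P^j|u_{n-j}|)$. By (\ref{known}), $P^j|u_{n-j}|$ has d.s.h. norm $\lesssim\rho^{n-j}$. Averaging over $D$ gives its mean on a sphere, which is $\lesssim\rho^{n-j}(1+|\log r|)$. None of the constants depends on $m_0$.
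\endproof

\section{Equidistribution of points}

Fix $m_0$ such that $C_0\sum_{j>m_0}\rho^{j/2}\leq1/4$, and put $Y:=Y_{m_0}$.

Let $D_j:=1+d+\cdots+d^j$. For $a\notin Y_j$, form the tuples in $X^{D_j}$ which list $a$, then $f^{-1}(a)$, and so on up to $f^{-j}(a)$, each level in any order. Their closure $\Tc_j$ is analytic, being a union of components of a fiber product of graphs. Let $\Ec_j\subset Y$ be the set of first coordinates of points of $\Tc_j\cap Y^{D_j}$. These compact analytic sets decrease with $j$. So they are equal to a fixed set $\Ec$ for $j\geq j_0$, where we take $j_0\geq1$.

If $a\in\Ec$, then for every $n$ some limit value of $\mu_{n,b}$, $b\to a$, is supported by $Y$. As $\mu(Y)=0$, the sequence $\Delta_n(a)$ does not tend to 0. The next lemma adapts \cite[Lemma 4.5]{DS10}.

\begin{lemma}\label{escape}
There are $c>0$ and $L\geq1$ such that for every general point $a$, one can find $j\leq j_0$ and $b\in f^{-j}(a)$ with $\dist(b,Y)\geq c\,\dist(a,\Ec)^L$.
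\end{lemma}
\proof
Let $T\in\Tc_{j_0}$ be a tuple attached to $a$, and let $Z:=Y^{D_{j_0}}$. The \L ojasiewicz inequality \cite{Malgrange} gives
$$\dist(T,Z)\gtrsim\dist(T,\Tc_{j_0}\cap Z)^L\geq\dist(a,\Ec)^L.$$
If $\Ec$ is empty, $\dist(T,Z)$ is bounded below by compactness. In both cases, some coordinate of $T$ is the required point.
\endproof

\noindent{\bf Proof of Theorem \ref{th2}.}
Choose $1<\lambda\leq\rho^{-1/2}$ such that $\lambda^{j_0}(1-\frac12d^{-j_0})\leq1$. Fix $N\geq0$ and $0<\delta\leq1$. Let $\Omega_i$ be the set of general points $a$ with $\dist(f^{-j}(a),\Ec)\geq\delta$ for $0\leq j\leq i$. Thus $f^{-j}(\Omega_i)\subset\Omega_{i-j}$. Put
$$B_i:=A\big(\lambda^{-i}+\rho^N(1+|\log\delta|)\big),$$
so that $B_{i-j}\leq\lambda^jB_i$. We show by induction on $i$ that $|u_{N+i}|\leq B_i$ on $\Omega_i$, for a large constant $A$ independent of $N$, $\delta$ and $\varphi$.

For $i<j_0$, this follows from $|u_{N+i}|\leq2$. Let $i\geq j_0$ and $a\in\Omega_i$, and take $j$ and $b$ as in Lemma \ref{escape}. Proposition \ref{renewal} and the induction hypothesis give
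$$|u_{N+i-j}(b)|\leq C_0\sum_{l>m_0}(\rho\lambda)^lB_{i-j}+C\big(\rho^{i-j}+\rho^N(1+|\log\delta|)\big)\leq\tfrac12B_{i-j},$$
provided that $A\geq4C$. If $j=0$, we are done. Otherwise, $u_{N+i}(a)$ is the mean of $u_{N+i-j}$ over the $d^j$ points of $f^{-j}(a)$, and the induction hypothesis applies to all of them. Hence
$$|u_{N+i}(a)|\leq(1-\tfrac12d^{-j})B_{i-j}\leq(1-\tfrac12d^{-j_0})\lambda^{j_0}B_i\leq B_i.$$

Taking $i=m$ and $N=n-m$ proves the estimate at general points. These points are dense, and $l_m$ is upper semicontinuous because the graph of $f$ is compact. So the estimate passes to all limit values at an arbitrary point $a$.
\hfill$\square$

\medskip
\noindent{\bf Proof of Corollary \ref{cor}.}
In case 1, the set $\Ec$ is empty, and we take $m=\lfloor n/2\rfloor$.

In case 2, we choose $Y_0$, and therefore $\Ec$, defined over $\overline\Q$. The points of $f^{-j}(a)$ have degree $O(d^j)$. The second projection of the graph is a finite morphism over the set of points with finite fiber. So each backward step multiplies $1+{\rm height}$ by a bounded factor. Liouville's inequality then gives $l_m(a)\leq C^{m+1}$ for some $C$. Take $m=\lfloor\epsilon n\rfloor$ with $\epsilon>0$ small.
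\hfill$\square$

\medskip
Here and in the rest of the paper, we use the map
$$h(\theta):=\sqrt{-1}\,\frac{\theta^2+1}{2\theta}\cdot$$
Its critical orbits are $\pm1\mapsto\pm\sqrt{-1}\mapsto0\mapsto\infty$, and $\infty$ is a repelling fixed point. Its Julia set is therefore $\P^1$. In particular, every non-empty open set is sent onto $\P^1$ by all large iterates of $h$.

\begin{proposition}\label{slow}
Let $w_0$ have a dense orbit under $h$, and let $f(z,w):=(z^2/(w-w_0),h(w))$ on $\P^1\times\P^1$. Then $d_2=4$ and $d_1=2$. For every sequence $\epsilon_n\to0$, the points $a$ such that $\Delta_n(a)>\epsilon_n$ for infinitely many $n$ form a residual set.
\end{proposition}
\proof
The iterate $f^n$ has degree $O(n2^n)$, which gives the dynamical degrees. The preimages of $(z,w)\in\C^2$ are the points $(\pm\sqrt{z(w'-w_0)},w')\in\C^2$ with $h(w')=w$. So $\Delta_n$ is continuous on $\C^2$. If $w=h^j(w_0)$ with $j\geq1$, then $\mu_{n,a}\{z=0\}\geq2^{-j}$ for all $n\geq j$, whereas $\mu\{z=0\}=0$. Thus $\liminf\Delta_n>0$ on a dense set. The open sets $\bigcup_{n\geq N}\{\Delta_n>\epsilon_n\}$ are therefore dense in $\C^2$.
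\endproof

\section{A family of plane maps}

For $s\in\C$, put
$$A_s:=\sqrt{-1}\,(x_1^2+x_2^2)-2sx_1x_2,\qquad Q:=2x_1^2x_2+x_0^3,$$
$$\tilde f_s:=(x_0A_s,\ x_1A_s+sQ,\ Q).$$
Let $f_s$ be the induced rational map of $\P^2$. It has degree 3. The line $\Lambda:=\{x_0=0\}$ is invariant, and $f_s$ acts on it by $h$ in the coordinate $\theta=x_1/x_2$. We identify points of $\Lambda$ with their coordinate $\theta$. The only indeterminacy point on $\Lambda$ is $o:=[0:0:1]$, i.e. $\theta=0$. All the others lie on the conic $C_s:=\{A_s=0\}$.

\begin{lemma}\label{plane}
\begin{enumerate}
\item The map $f_s$ is dominant. It contracts $C_s$ to the point $\theta=s$ of $\Lambda$, and contracts no other curve.
\item Let $(x,x')$ be a limit of pairs $(x^\nu,f_{s_\nu}(x^\nu))$ with $s_\nu\to s$. If $x\notin\Lambda$ and $x'\in\Lambda$, then $x'$ is the point $\theta=s$. If $x=o$, then $x_2'=0$.
\item For $|s|\leq1$, the map $f_s$ has an indeterminacy point $p_s$ in a fixed compact subset of $\P^2\setminus\Lambda$.
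\end{enumerate}
\end{lemma}
\proof
The relation $x'=f_s(x)$ reads
\begin{equation}\label{rel}
[x_0':x_1'-sx_2':x_2']=[x_0A_s:x_1A_s:Q].
\end{equation}
So $C_s$ is contracted as stated, and any other contracted curve is a line through $o$. The line $\Lambda$ is not contracted. On the line $x_1=\eta x_0$, the right side of (\ref{rel}) is $[A_s:\eta A_s:2\eta^2x_0x_2+x_0^2]$. This is not constant, since only $A_s$ involves $x_2^2$. Different values of $\eta$ give different image lines, so $f_s$ is dominant.

The first assertion in 2 follows from the identity $x_0'x_1=(x_1'-sx_2')x_0$. The second holds because $A_s(o)\neq0$ and $Q$ vanishes to order 2 at $o$.

For 3, take $p_s=[1:\theta x_2:x_2]$ with $h(\theta)=s$ and $2\theta^2x_2^3=-1$. Both $\theta$ and $1/\theta$ are bounded for $|s|\leq1$.
\endproof

Call $s$ \emph{special} if $h^j(s)=0$ for some $j\geq0$. Special parameters are algebraic numbers. The degree of an iterate drops exactly when some curve is sent to an indeterminacy point \cite{FS}. So $\deg f_s^n=3^n$ if $s$ is not special. If $s$ is special, then $\deg f_s^{j+2}<3^{j+2}$, and submultiplicativity gives
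\begin{equation}\label{drop}
\deg f_s^n=o(3^n).
\end{equation}

Fix a special parameter $s_0$, and put $\theta_l:=h^l(s_0)$ for $0\leq l\leq j$, where $\theta_j=0$. These points are finite and distinct, because $0$ is sent to the fixed point $\infty$. Fix $n$, and let $R_n$ be the greatest common divisor of the components of $\tilde f_{s_0}^n$.

We call a collection of complex numbers \emph{generic} if it is algebraically independent over $\Q$. Let $\ell\subset\P^2$ be a line $x_2=ax_0+bx_1$ with $(a,b)$ generic, and let $K$ be the algebraic closure of $\Q(a,b)$. The line $\ell$ contains no algebraic point.

Choose a sequence of blow-ups $\Sigma\to\C\times\ell$, defined over $K$, on which the maps $\xi_i(s,t):=f_s^i(t)$, $0\leq i\leq n$, are holomorphic. The fiber of $\Sigma$ over $s_0$ is $E_0+\sum m_EE$, where $E_0$ is the strict transform of $\{s_0\}\times\ell$. Each other component $E$ lies over a point $t_E\in\ell(K)$. We call $E\neq E_0$ \emph{active} if $\xi_n(E)$ is a curve. We write $\deg E$ for the degree on $E$ of the pull-back of a line by $\xi_n$.

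\begin{lemma}\label{active}
\begin{enumerate}
\item The divisor of $R_n$ on $\ell$ is $\sum m_E(\deg E)\,[t_E]$, the sum being over the active components.
\item Let $E$ be active. The indices $i\leq n$ with $\xi_i(E)\subset\Lambda$ form a non-empty disjoint union of intervals $[i,i+j]\subset[1,n-1]$. On each of them, $\xi_{i+l}(E)=\{\theta_l\}$ for $0\leq l\leq j$.
\end{enumerate}
\end{lemma}
\proof
If $s$ is algebraic and not special, then $\tilde f_s^n$ has no zero on $\ell$. The same therefore holds for all but finitely many $s$. Let $M$ be a general linear form. As $s\to s_0$, the zeros of $M\circ\tilde f_s^n$ on $\ell$ converge to those of $M\circ\tilde f_{s_0}^n$. These are the zeros of $R_n$ together with the zeros of $M\circ\xi_n$ on $E_0$. Computing the same limit on $\Sigma$ gives 1.

For 2, note that $\xi_0(E)=\{t_E\}$. If $\xi_i(E)$ is a point where $f_{s_0}$ is holomorphic, then $\xi_{i+1}(E)$ is its image. The point $\ell\cap\Lambda$ is transcendental, so its orbit avoids $o$. Since $\xi_n(E)$ is a curve, $t_E\notin\Lambda$.

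For the same reason, there is a first index $i<n$ such that $\xi_i(E)$ is a point of $C_{s_0}\cup\{o\}$. The map $f_{s_0}$ has finite fibers outside this set. If $\xi_i(E)$ were an indeterminacy point, $t_E$ would thus be algebraic, which is impossible. Hence $\xi_{i+1}(E)=\{\theta_0\}$, and our set of indices is not empty.

By Lemma \ref{plane}, every maximal run of indices with $\xi_i(E)\subset\Lambda$ starts at $\theta_0$ and follows $\theta_1,\theta_2,\ldots$ The image after $\theta_j=o$ lies in $\{x_2=0\}$. If it is contained in $\Lambda$, it is the point $\theta=\infty$, where $f_{s_0}$ is holomorphic and which is fixed. As $\xi_n(E)$ is a curve, this does not happen, and the run ends at $\theta_j$ before time $n$.
\endproof

\section{Concentration near a plane}

Let $r\geq5$. Let $\Pc$ be the space of parameters $\gamma=(s,\tau,L)$, where $|s|<1$, $\tau\in\C^*$, and $L=(L_1,\ldots,L_{r-2})$ consists of non-zero linear forms in $x$. On $\P^2\times\C^{r-2}$, define
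\begin{equation}\label{skew}
G(x,y):=\big(f_s(x),\ \tau y+\beta(x)\big),\qquad\beta_\alpha(x):=\frac{x_2^2}{x_0L_\alpha(x)}\cdot
\end{equation}
We regard $G$ as a dominant rational self-map of $\P^r$, with coordinates $z=[x_0:x_1:x_2:u_1:\cdots:u_{r-2}]$, through the birational change
\begin{equation}\label{change}
u_1=x_0\frac{y_3}{y_1},\qquad u_2=x_1\frac{y_3}{y_2},\qquad u_\alpha=\frac{x_2}{y_\alpha}\quad(\alpha\geq3).
\end{equation}
Its inverse is $y_1=x_0x_2/(u_1u_3)$, $y_2=x_1x_2/(u_2u_3)$ and $y_\alpha=x_2/u_\alpha$ for $\alpha\geq3$. For $c=(c_1,c_2)\in\C^2$, consider the plane
$$\Pi_c:=\{u_1=c_1x_0,\ u_2=c_2x_1,\ u_3=\cdots=u_{r-2}=0\}.$$
Let $\sigma_c:\P^2\to\Pi_c$ be its parametrization by $x$.

For a special $s_0$ as above and $(\tau,L)$ generic, put
\begin{equation}\label{record}
J_l:=\prod_{i<l}\frac{\theta_{i+1}-\theta_0}{\theta_i},\qquad N_\alpha:=\sum_{l=0}^j\frac1{\tau^lJ_l\,L_\alpha(0,\theta_l,1)},\qquad c:=\Big(\frac{N_3}{N_1},\frac{N_3}{N_2}\Big).
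\end{equation}
The numbers $J_l$ and $N_\alpha$ are finite and non-zero. The point of the next lemma is that $c$ depends neither on the line, nor on $n$, nor on $E$.

Let $\hat\ell\subset\P^r$ be the graph over $\ell$ of linear forms $u_\alpha=a_\alpha x_0+b_\alpha x_1$. Assume that the coefficients of $\hat\ell$, $\tau$ and $L$ are jointly generic. We identify $\hat\ell$ with $\ell$. Let $\Xi:\Sigma\dashrightarrow\P^r$ be the map $(s,t)\mapsto G^n_{(s,\tau,L)}(t)$, $t\in\hat\ell$.

\begin{lemma}\label{memory}
On every active component $E$, we have $\Xi=\sigma_c\circ\xi_n$.
\end{lemma}
\proof
For rational functions on $\Sigma$, write $O(1)$ for one which is regular at the generic point of $E$, and $o(1)$ for one which vanishes along $E$. The $y$-coordinates at time $n$ are
$$y^{(n)}=\tau^ny^{(0)}+\sum_{i<n}\tau^{n-1-i}\beta\circ\xi_i.$$
The poles of $y^{(0)}$ on $\hat\ell$ are zeros of the $u_\alpha$. They are not defined over $K$, so they differ from $t_E$, and $y^{(0)}=O(1)$. The sets $\xi_i(E)$ are defined over $K$, so no $L_\alpha$ vanishes identically on them. Hence $\beta\circ\xi_i=O(1)$ whenever $\xi_i(E)\not\subset\Lambda$.

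Consider an interval $[i,i+j]$ given by Lemma \ref{active}, and put $\epsilon_i:=(x_0/x_2)\circ\xi_i$. This function is $o(1)$ and is not identically zero. The map $f_s$ multiplies $x_0/x_2$ by $x_2A_s/Q$, which equals $(h(\theta)-s)/\theta$ on $\Lambda$. Thus $\epsilon_{i+l}=\epsilon_i(J_l+o(1))$ for $0\leq l\leq j$. The contribution of the interval to $y^{(n)}_\alpha$ is therefore
$$\tau^{n-1-i}\epsilon_i^{-1}\,(N_\alpha+o(1)).$$

Let $i$ run through the starting points of these intervals, and let $\epsilon$ be one of the $\epsilon_i$ with the largest vanishing order along $E$. Then
$$(\epsilon\,y^{(n)}_\alpha)|_E=\kappa N_\alpha,\qquad\mbox{where}\quad\kappa:=\sum_i\tau^{n-1-i}(\epsilon/\epsilon_i)|_E.$$
The function $\kappa$ is the value at $\tau$ of a non-zero polynomial with coefficients in $K(E)$. Since $\tau$ is transcendental over $K$, it is not identically zero. So along $E$, at time $n$, we have $y_3/y_1=c_1$, $y_3/y_2=c_2$ and $1/y_\alpha=0$. The lemma follows from (\ref{change}).
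\endproof

Identify $\{x_0\neq0\}\subset\P^r$ with $\C^r$. Fix a smooth function $0\leq\chi\leq1$ with compact support in $\C^r$, equal to 1 on the unit balls centered at the points $(p_s,0)$, $|s|\leq1$.

Let $U_n$ be the set of $(\gamma,z)$ for which $G^n(z)$ can be computed from the above formulas without meeting a pole or an indeterminacy point, and for which $G^n$ is locally invertible at $z$. It is Zariski open. Given linear forms $\phi\neq0$ and $\psi$ on $\C^{r+1}$, define
$$H_n:=\Big\{z:\ (\gamma,z)\in U_n,\quad\phi(G^nz)=0,\quad|\psi(G^nz)|<4^{-4^n}|x_0(G^nz)|\Big\},$$
$$\Phi_n(\gamma,\phi,\psi):=\int_{H_n}\chi\,\omega^{r-1}.$$
The set $H_n$ is a locally closed smooth hypersurface. By the implicit function theorem, $\Phi_n$ is lower semicontinuous in $(\gamma,\phi,\psi)$.

\begin{proposition}\label{mass}
There is a constant $c_0>0$, depending only on $r$, with the following property. Let $s_0$ be special with $|s_0|<1$, let $(\tau,L,\phi)$ be generic, and let $\psi$ vanish on $\Pi_c\cap\{\phi=0\}$. Then for all large $n$,
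$$\liminf_{s\to s_0,\ s\neq s_0}\Phi_n(s,\tau,L,\phi,\psi)>c_03^n.$$
\end{proposition}
\proof
For almost every line $\hat\ell$ of $\P^r$, the coefficients of $\hat\ell,\tau,L,\phi$ are jointly generic. Fix such a line and an active component $E$. By Lemma \ref{active}, $\xi_n(E)\not\subset\Lambda$. So all but finitely many points of $E$ have the following properties:
\begin{itemize}
\item they lie on no other component of the fiber;
\item $\Xi$ is holomorphic there, and $x_0\circ\Xi\neq0$;
\item they have a neighbourhood whose points with $s\neq s_0$ correspond to points of $U_n$.
\end{itemize}
The finite set removed does not depend on $\phi$. By Lemma \ref{memory} and the genericity of $\phi$, the equation $\phi\circ\Xi=0$ has $\deg E$ simple solutions on $E$, all outside this finite set. At these solutions, $\psi\circ\Xi=0$.

Near each solution, the curve $\{\phi\circ\Xi=0\}$ is transverse to $E$. It therefore meets the fiber over $s$ in $m_E$ distinct points, for $s\neq s_0$ close to $s_0$. These points belong to $H_n\cap\hat\ell$ and tend to $t_E$. Lemma \ref{active} gives
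$$\liminf_{s\to s_0}\sum_{z\in H_n\cap\hat\ell}\chi(z)\ \geq\ \sum_{z\in\hat\ell}{\rm ord}_z(R_n|_{\hat\ell})\,\chi(z).$$
By Crofton's formula and Fatou's lemma,
$$\liminf_{s\to s_0}\Phi_n\geq\langle[R_n=0],\chi\,\omega^{r-1}\rangle,$$
where $R_n$ is viewed as a form on $\P^r$.

Since $\tilde f_{s_0}$ vanishes over $p_{s_0}$, the components of $\tilde f_{s_0}^n=\tilde f_{s_0}^{n-1}\circ\tilde f_{s_0}$ vanish there to order at least $3^{n-1}$. So $R_n$ has multiplicity at least $3^{n-1}-\deg f_{s_0}^n$ at $(p_{s_0},0)$. We conclude by (\ref{drop}) and Lelong's lower bound for the volume of a hypersurface in a ball.
\endproof

\begin{proposition}\label{dense}
For every $N$, the set $\Oc_N$ of triples $(\gamma,\phi,\psi)$ such that $\Phi_n(\gamma,\phi,\psi)>c_03^n$ for some $n\geq N$ is open and dense.
\end{proposition}
\proof
It is open by semicontinuity. Let $(s,\tau,L,\phi,\psi)$ be a generic triple. We must approximate it by points of $\Oc_N$.

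Choose $\eta\in\C$ such that $\psi-\eta\phi$ has no term in $x_2$. This form vanishes on $\Pi_{c^0}$ for a unique $c^0\in(\C^*)^2$. If $(c,\phi')$ is close to $(c^0,\phi)$, a small change in the coefficients of $x_0,x_1,x_2$ in $\psi$ gives a form $\psi'$ with $\psi'=\eta\phi'$ on $\Pi_c$. By Proposition \ref{mass}, it is thus enough to find $(s_0,\tau',L')$ close to $(s,\tau,L)$, with $s_0$ special and $(\tau',L')$ generic, for which the point $c$ in (\ref{record}) is close to $c^0$.

Let $\zeta_\alpha\in\C$ be the zero of $\theta\mapsto L_\alpha(0,\theta,1)$. Every open set is sent onto $\P^1$ by the large iterates of $h$. So there is $s_0$, arbitrarily close to $s$, whose orbit passes arbitrarily close to $\zeta_1$, $\zeta_2$ and $\zeta_3$, and then lands on $0$.

Fix this $s_0$. For $\alpha\leq3$, view $N_\alpha$ as a rational function of the coefficient of $x_2$ in $L_\alpha$. The $\theta_l$ are distinct, so each term of (\ref{record}) gives a distinct pole, and one of these poles is close to the initial value of the coefficient. Near this pole, $N_\alpha$ takes every value of large modulus. We can therefore arrange that
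$$(N_1,N_2,N_3)=(B/c^0_1,\,B/c^0_2,\,B)$$
with $B$ large, which gives $c=c^0$. A last small perturbation makes $(\tau',L')$ generic.
\endproof

\section{Non-equidistribution}

We now prove Theorem \ref{th1}. Take $r:=k-p+1\geq5$, and use the affine chart $\C^r\times\C^{p-1}$ of $\P^k$, given by $x_0=1$. For $\gamma\in\Pc$, define
$$F(z,w):=\big(G(z),\ w_1^4,\ h^2(w_2),\ \ldots,\ h^2(w_{p-1})\big),$$
where $h^2=h\circ h$ has degree 4.

The subspaces
$$V=\{\phi(z)=0,\ w_1=\psi_1(z),\ \ldots,\ w_{p-1}=\psi_{p-1}(z)\}$$
form a dense open subset of $\G$, and $\Phi_n(\gamma,\phi,\psi_1)$ depends only on $\gamma$ and $V$. So the sets $\Oc_N$ define dense open subsets of $\P\!c\times\G$, where $\P\!c:=\Pc$. By the Kuratowski--Ulam theorem, for $\gamma$ in a residual subset of $\Pc$, all their fibers over $\gamma$ are dense. Fix such a $\gamma$ with $s$ not special. Then for $V$ in a residual subset of $\G$,
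\begin{equation}\label{often}
\Phi_n(\gamma,\phi,\psi_1)>c_03^n\quad\mbox{for infinitely many }n.
\end{equation}

\begin{lemma}\label{degrees}
We have $\deg_p(F^n)\asymp3^n4^{(p-1)n}$ and $\deg_{p-1}(F^n)\asymp4^{(p-1)n}$. In particular, $d_p=3d_{p-1}$.
\end{lemma}
\proof
The functions $\beta_\alpha\circ f_s^i$ have degree at most $2\cdot3^i$. So (\ref{skew}) and (\ref{change}) give $\deg_1(G^n)\lesssim3^n$. Also $\deg_1(G^n)\geq\deg f_s^n=3^n$. Moreover, $\deg_q(G^n)\leq\deg_1(G^n)^q\lesssim3^{qn}$.

The map $F$ is birationally conjugate to the product of $G$ and of $p-1$ maps of $\P^1$ of degree 4. A birational conjugacy changes the degrees of the iterates by bounded factors \cite{DS05}. Hence
$$\deg_q(F^n)\asymp\sum_{0\leq i\leq\min(q,p-1)}4^{in}\deg_{q-i}(G^n),$$
where the terms with $q-i>r$ are omitted. For $q=p-1$ and $q=p$, the term $i=p-1$ dominates.
\endproof

\noindent{\bf End of the proof of Theorem \ref{th1}.}
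The map $h$ has no exceptional point, so the preimages of all points equidistribute uniformly \cite[Th.~1.3]{DS10}. There is thus a disc in $\C$ which, for all large $n$, contains at least half of the $h^{2n}$-preimages of any point.

Let $\chi_2\geq0$ be a smooth function with compact support in $\C$, equal to 1 on this disc. Let $\chi_1\geq0$ be smooth, supported in $\{|w_1|\leq1/2\}$, and equal to 1 on $\{|w_1|\leq1/4\}$. With $\omega_z$ the Fubini--Study form of $\P^r$, put
$$\varphi:=\chi(z)\,\chi_1(w_1)\,\chi_2(w_2)\cdots\chi_2(w_{p-1})\,\omega_z^{r-1}.$$
This is a smooth positive $(k-p,k-p)$-form with compact support in $\C^k$.

Over a point $z\in H_n$, the preimage of $V$ under $F^n$ is given by
$$w_1^{4^n}=\psi_1(G^nz),\qquad h^{2n}(w_\alpha)=\psi_\alpha(G^nz)\quad(\alpha\geq2).$$
By the definition of $H_n$, all $4^n$ solutions $w_1$ satisfy $|w_1|<1/4$. Hence, for $V$ very general and $n$ large,
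$$\langle(F^n)^*[V],\varphi\rangle\geq2^{2-p}\,4^{(p-1)n}\,\Phi_n(\gamma,\phi,\psi_1).$$
Together with (\ref{often}) and Lemma \ref{degrees}, this gives the second assertion of the theorem.

For the first, write $F=F'\times w_1^4$, where $F'$ acts on the space $\P^{k-1}$ of the other variables, with Fubini--Study form $\omega'$. The map $\P^{k-1}\times\C\to\P^k$ which adds the homogeneous coordinate $x_0w_1$ is holomorphic. So $\omega\lesssim\omega'+dd^c|w_1|^2$ on $\{|w_1|\leq1\}$. On the support of $\varphi$, we get
$$(F^n)^*\omega\lesssim(F'^n)^*\omega'+16^n4^{-4^n}dd^c|w_1|^2.$$
Taking the $p$-th power and integrating against $\varphi$ gives
$$\langle(F^n)^*(\omega^p),\varphi\rangle\lesssim\deg_p(F'^n)+16^n4^{-4^n}\deg_{p-1}(F'^n).$$
The last term tends to 0. As in Lemma \ref{degrees}, but with only $p-2$ factors of degree 4, we have $\deg_p(F'^n)\lesssim9^n4^{(p-2)n}$. This is $o(3^n4^{(p-1)n})$, and the proof is complete.
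\hfill$\square$

\end{document}
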